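\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Hopf actions in dimension three]{Hopf actions on Artin-Schelter regular algebras of dimension three}
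\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite dimensional Hopf algebras that act on a non-PI Artin-Schelter regular algebra of global dimension three, apart from two explicit families of algebras, which are exactly those having non-semisimple symmetries. We also prove that a semisimple Hopf algebra acting inner faithfully on a three-dimensional regular algebra (preserving the grading), or on any PI domain, is group-theoretical.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Hopf algebras are finite dimensional. Artin-Schelter (AS) regular algebras are noetherian and generated in degree one. Unless stated otherwise, a Hopf action on a graded algebra is inner faithful and preserves the grading, as in \cite[Hypothesis 2.1]{LMZ}.

Our subject is the following question, see \cite[Question 8.1]{CKWZ} and \cite[Questions 0.1 and 0.2]{LMZ}.

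\begin{question}\label{que}
Let $A$ be AS regular of global dimension three.
\begin{enumerate}
\item Which Hopf algebras act on $A$? Which act with trivial homological determinant?
\item For which $A$ are all Hopf algebras acting on $A$ semisimple?
\item For which $A$ are they all group algebras?
\end{enumerate}
\end{question}

L\"u-Mao-Zhang \cite{LMZ} studied it for seven families of algebras, generated by $t_1,t_2,t_3$ or by $x,y$, with the following relations. All parameters other than $\alpha$ are nonzero, and $p_{ji}=p_{ij}^{-1}$.
$$\begin{aligned}
A(1)&:\ t_jt_i=p_{ij}t_it_j\quad (i<j);\\
A(2)&:\ t_1\text{ is central},\quad t_3t_2-pt_2t_3=t_1^2;\\
A(3)&:\ t_1t_2=(t_2+t_1)t_1,\quad t_3t_1=qt_1t_3,\quad t_3t_2=q(t_2+t_1)t_3;\\
A(4)&:\ t_1t_2=(t_2+t_1)t_1,\quad t_3t_1=pt_1t_3,\quad t_3t_2=pt_2t_3;\\
A(5)&:\ t_i(t_j-t_{j-1})=t_j(t_i-t_{i-1})\quad (i<j,\ t_0=0);\\
A(6)&:\ x^2y=\alpha xyx+\beta yx^2,\quad xy^2=\alpha yxy+\beta y^2x;\\
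A(7)&:\ x^2y=pyx^2,\quad xy^2=-py^2x.
\end{aligned}$$
Their main theorem \cite[Theorem 0.4]{LMZ} says that only commutative group algebras act on $A(5)$, on $A(2)$--$A(4)$ when the parameter is not a root of unity, on $A(6)$ when $\alpha\ne0$ and $\beta$ is not a root of unity, and on $A(1)$ when none of $\Pi p_{12}^{-3}$, $\Pi p_{23}^{-3}$, $\Pi p_{31}^{-3}$ is a root of unity. Here $\Pi=p_{12}p_{23}p_{31}$. The proof needs a Nakayama automorphism of infinite order.

Later Etingof-Walton \cite{EW2} used reduction modulo primes, without assuming that the grading is preserved. They treated skew polynomial rings under a coprimality condition, together with a nondegeneracy condition if $H$ is not semisimple. They also showed that a semisimple $H$ acting on a Sklyanin algebra is a group algebra if the order of the defining translation is infinite or prime to $(\dim H)!$. Actions of duals of nonabelian groups were studied for down-up algebras by Chen-Kirkman-Zhang \cite{CKZ}, and were recently classified in dimension three by Buzaglo-Rogalski \cite{BR}.

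We consider all non-PI algebras and all Hopf algebras. Let $V=A_1$. Let $\cG(A)$ be the group of sequences $\gamma=(\gamma_i)_{i\in\ZZ}$ in $\PGL(V)$ such that $\gamma_{i+1}\otimes\cdots\otimes\gamma_{i+n}$ preserves the kernel of $V^{\otimes n}\to A_n$ for all $i$ and $n$. Let $\theta$ be the shift, $\theta(\gamma)_i=\gamma_{i+1}$. For each finite $\theta$-stable subgroup $G\subset\cG(A)$ and suitable integers $N$, Definition \ref{defK} gives an explicit semisimple Hopf algebra $H(G,N)$ of dimension $N|G|$ acting on $A$. We call $A$ \emph{exceptional} if it is isomorphic to
\begin{enumerate}
\item[(i)] an Ore extension $k_q[x,y][z;\tau]$, where $yx=qxy$, $q$ is a root of unity, and $\tau$ is a graded automorphism with a positive power that is scalar on $kx+ky$; or
\item[(ii)] $A(3)$, where $q$ is a root of unity.
\end{enumerate}

\begin{theorem}\label{thmA}
Let $A$ be an AS regular algebra of global dimension three that is not PI.
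\begin{enumerate}
\item If $A$ is not exceptional, then the Hopf actions on $A$ are exactly the actions of the Hopf subalgebras of the $H(G,N)$.
\item All Hopf algebras acting on $A$ are semisimple if and only if $A$ is not exceptional.
\item They are all group algebras if and only if $A$ is not exceptional and $\theta$ is the identity on every finite $\theta$-stable subgroup of $\cG(A)$.
\end{enumerate}
\end{theorem}

The actions in (1) with trivial homological determinant are singled out in Remark \ref{remhdet}. For the seven families we obtain the exact range of parameters, PI cases included.

\begin{corollary}\label{corA}
The statement ``every Hopf algebra acting on $A$ is a group algebra'' holds
\begin{enumerate}
\item for $A(1)$ if and only if neither of the following occurs:
\begin{enumerate}
\item $\Pi$ and at least one of $p_{12},p_{23},p_{31}$ are roots of unity;
\item the ratios of $p_{12},p_{23},p_{31}$ are roots of unity, not all equal to $1$;
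\end{enumerate}
\item for $A(2)$ if and only if $p=1$ or $p$ is not a root of unity;
\item for $A(3)$ if and only if $q$ is not a root of unity;
\item for $A(4)$ with any $p$;
\item for $A(5)$;
\item for $A(6)$ if and only if $\alpha\neq0$ and either $\beta$ is not a root of unity, or $\beta=-1$ and $\alpha\neq\zeta+\zeta^{-1}$ for all roots of unity $\zeta\neq1$;
\item for no algebra $A(7)$.
\end{enumerate}
\end{corollary}

In the PI case we have a result on semisimple actions that needs neither regularity nor a grading. Recall that a semisimple Hopf algebra is \emph{group-theoretical} if its category of representations is Morita equivalent to a pointed fusion category \cite{ENO}.

\begin{theorem}\label{thmB}
Let a semisimple Hopf algebra $H$ act inner faithfully on a PI domain of PI degree $d$, with quotient division ring $Q$.
\begin{enumerate}
\item $H$ is group-theoretical.
\item The extension $Q^H\subset Q$ is $H^*$-Galois.
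\item The PI degree of $H^*$ is at most $d^2$.
\end{enumerate}
\end{theorem}

Part (3) answers \cite[Question 5.9]{EW1}, which is also quoted in \cite{LMZ}. The implication from (2) to (3) is due to Cuadra-Etingof \cite{CE}. Part (2) answers \cite[Question 3.5]{CEW} for division algebras finite over their centers. It was known for group algebras \cite{CE}, and for graded actions on PI AS regular algebras it follows from the recent theorem of Li-Zhu \cite{LZ} that $A\#H$ is prime. By (1), the Hopf algebras of Nikshych \cite{Ni} act inner faithfully on no PI domain; compare \cite[Question 1.1]{CE}.

\begin{corollary}\label{corB}
Every semisimple Hopf algebra acting on an AS regular algebra of global dimension three is group-theoretical.
\end{corollary}

The case of the (PI) Sklyanin algebras is raised separately in \cite{LMZ}.

\begin{theorem}\label{thmC}
Let $H$ act on a three-dimensional Sklyanin algebra defined by a smooth cubic and a translation of order $n\notin\{1,3,6,9\}$. If $n=\infty$, or if $H$ is semisimple, or if the homological determinant is trivial, then $H$ is a group algebra.
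\end{theorem}

We do not settle all of Question \ref{que}. For PI and exceptional algebras we do not classify the non-semisimple actions, and in general we do not say which group-theoretical Hopf algebras act.

Section \ref{sec1} relates the Nakayama automorphism to the point scheme and constructs certain completions of the function skew field $D$ of $A$. Section \ref{sec2} defines $H(G,N)$. Sections \ref{sec3} and \ref{sec4} treat the cases where $D$ is not PI and is PI, and prove Theorem \ref{thmA} and Corollary \ref{corA}. The remaining results are proved in Section \ref{sec5}.

\section{Nakayama automorphism and the point scheme}\label{sec1}

Let $A$ be a noetherian connected graded domain generated by $V=A_1$, and let $D$ be the degree zero part of its graded quotient ring. When $H$ acts on $A$, we put $K=H^*$ and write $\rho:A\to A\otimes K$ for the coaction. Inner faithfulness means that the coefficients of $\rho$ generate the algebra $K$. Since $A\otimes K$ is free over $\rho(A)$ on both sides, $\rho$ preserves regular elements. Hence coactions extend to artinian and graded artinian quotient rings \cite{SV}, and in particular to $D$. We have $[D:D^H]<\infty$ by \cite[Corollary 2.3]{BCF}. The coefficients of $\rho|_D$ generate a Hopf subalgebra of $K$, denoted by $K_0$.

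In the rest of this section $A$ is AS regular of global dimension three, with Nakayama automorphism $\mu$. We write $\xi_c$ for the automorphism that multiplies $A_n$ by $c^n$. The next lemma is the homological identity of \cite[Theorem 0.1]{CWZ} and \cite[Theorem 4.3]{RRZ2}, on which \cite{LMZ} is based.

\begin{lemma}\label{lemCWZ}
There is an algebra automorphism $\kappa$ of $K$ of finite order such that $(\mu\otimes1)\rho\mu^{-1}=(1\otimes\kappa)\rho$. Thus $\mu(D^H)=D^H$, and a positive power of $\mu$ commutes with $H$.
\end{lemma}

We use two further facts from \cite[Lemma 1.5 and Theorem 0.3]{RRZ1}, valid in any dimension.
\begin{enumerate}
\item[(N1)] If $z$ is a homogeneous normal $\mu$-eigenvector with $za=\tau(a)z$, then $\mu\tau$ induces the Nakayama automorphism of $A/(z)$.
\item[(N2)] Let $A$ be a graded twist of $k[V]$, and let $\sigma\in\PGL(V)$ describe the conjugation action of the elements of degree one on the field $D$. Then $\mu=\sigma^{-\dim V}$ in $\PGL(V)$.
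\end{enumerate}

The following comes from \cite{AS, ATV1, ATV2}.
\begin{enumerate}
\item[(A1)] $A$ is a domain. It has three generators and three quadratic relations (put $l=3$), or two generators and two cubic relations (put $l=4$). If $I$ is the space of relations, then $(I\otimes V)\cap(V\otimes I)$ is spanned by an element $w=\sum r_v\otimes v=\sum\mu'(v)\otimes r_v$. Here $v$ runs over a basis of $V$, the $r_v$ form a basis of $I$, and $\mu'\in\GL(V)$. Being unique, $\mu'$ commutes with all graded automorphisms.
\item[(A2)] There is a normal element $g\in A_l$ such that $B:=A/gA$ is a twisted homogeneous coordinate ring $B(E,\sigma,L)$, where $E$ is an anticanonical divisor of $X=\PP^2$ or $\PP^1\times\PP^1$. In the \emph{elliptic} case $E$ is the point scheme and $kg$ is canonical. In the remaining, \emph{linear}, case $A=B(X,\sigma,L)$ and $D=k(X)$; we then take for $E$ any anticanonical divisor stable under the commuting automorphisms $\sigma$ and $\mu$.
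\item[(A3)] In the elliptic case the class $\lambda=(\sigma^{l-2})^*L\otimes L^{-1}\in\Pic E$ is nontrivial. The algebra $A[g^{-1}]_0$ is Azumaya if $\lambda$ has finite order, and otherwise has no finite dimensional representation \cite[Theorem 7.3]{ATV2}. So $D$ is PI if and only if $\lambda$ has finite order.
\end{enumerate}

\begin{lemma}\label{lemg}
Write $ga=\tau_g(a)g$. Then $\tau_g=\mu^{-1}\xi_c$ for some $c\in k^\times$.
\end{lemma}

\begin{proof}
Write $B=\bigoplus H^0(E,L_n)$. By Serre duality its dualizing bimodule is $\bigoplus H^0(E,\omega_E\otimes L_n)$, with the bimodule structure given by the natural action of $\sigma$ on $\omega_E$ \cite[Section 7]{Ye}. Now $\omega_E$ is trivial and $\sigma$ multiplies a generator by a scalar. So the Nakayama automorphism of $B$ is some $\xi_c$. Apply (N1), noting that $B_1=V$.
\end{proof}

The graded quotient ring of $B$ is $R[x^{\pm1};\sigma]$, where $x\in V$ is general and $R$ is the total ring of fractions of $E$. Thus $R$ is a product of commutative self-injective local artinian rings, one for each irreducible component $C$ of $E$, with residue fields $k(C)$. The homogeneous elements of $A$ that are regular modulo $g$ satisfy the Ore condition modulo each $g^n$, by induction. They then do so in $A$, by the Artin-Rees property of $gA$ \cite[Section 4.2]{MR}. Write the localization as $\Lambda[x^{\pm1}]$, with $\Lambda$ in degree zero, and put
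$$\pi=gx^{-l}.$$
Then $\Lambda$ is a noetherian ring of finite global dimension with quotient ring $D$. The element $\pi$ is normal and lies in the radical $J$ of $\Lambda$, and $\Lambda/\pi\Lambda=R$. Conjugation by $\pi$ induces an automorphism $\eta$ of $R$. It is composed of $\tau_g$ and $\sigma^{-l}$, so it comes from an automorphism of $E$, also denoted by $\eta$.

If $E$ is reduced, then $\Pic^0E$ is a connected one-dimensional group. It acts on $E$, and simply transitively on the smooth points of each component, a class $\delta$ sending $p$ to the point linearly equivalent to $p+\delta$ \cite[Section 5]{ATV2}.

\begin{lemma}\label{lemlocal}
Suppose that $D$ is not PI.
\begin{enumerate}
\item $\eta$ preserves each component of $E$, and has infinite order on each component of multiplicity one. If $E$ is reduced, then $\eta$ is given by an element of $\Pic^0E$.
\item The $\pi$-adic completion $\widehat\Lambda$ is a product $\prod_C\Lambda_C$ of complete noncommutative discrete valuation rings with residue fields $k(C)$. The ring $D$ embeds in each quotient division ring $D_C=\Lambda_C[\pi^{-1}]$.
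\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is essentially contained in \cite{ATV2}. Let $p$ be a smooth point of $E$ with point module $M$. As sheaves on $E$ \cite{AV}, the modules $M\otimes_AB=M$ and $\Tor_1^A(M,B)=M\otimes_BgA/g^2A$ are $\cO_p$ and $\cO_{p'}$, where $p'=\eta^{\pm1}(p)$ with a sign independent of $p$. Tensor a finite free resolution of $M$ with $B$ and take determinants. The ratio of the Hilbert series of $M$ and $A$ is $(1-t)(1-t^{l-2})$, so
$$\cO_E(p-p')\cong\lambda',$$
where $\lambda'$ is a $\sigma$-translate of $\lambda^{\pm1}$ independent of $p$. It has infinite order by (A3).

If $p$ and $p'$ lay on different components, then $\lambda'$ would have degree $-1$ on the component of $p'$. The same formula applied to $p'$ would give degree $1$. So $\eta$ preserves the components of multiplicity one, and the formula gives the assertions about them. A multiple component is preserved if it is the only one. Otherwise $E=2C_1+2C_2$, with $C_1$ and $C_2$ in different rulings of $\PP^1\times\PP^1$, and both $\tau_g$ and $\sigma^4$ preserve each $C_i$.

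(2) By (1), the idempotents of $R$ are central in $\gr_\pi\widehat\Lambda=R[\pi;\eta]$. Hence their lifts are central, and $\widehat\Lambda$ is a product of local rings $\Lambda_C$. By Rees' lemma, $\Ext^n_\Lambda(\Lambda/J,\Lambda)\cong\Ext_R^{n-1}(\Lambda/J,R)=0$ for $n\geq2$. Since $\Lambda/J$ has finite projective dimension, $J$ is projective on both sides. So the radical of $\Lambda_C$ is free on both sides, and comparing lengths modulo $\pi$ shows that it has rank one. Thus $\Lambda_C$ is a discrete valuation ring. Finally, $\Lambda$ is a domain of Krull dimension one, so its proper factor rings are artinian and cannot be dense in $\Lambda_C$. Hence $\Lambda\to\Lambda_C$ is injective.
\end{proof}

Let $\nu_C$ be the valuation of $D_C$, normalized by $\nu_C(\pi)=1$.

\begin{lemma}\label{lemcent}
Suppose that $D$ is not PI and that $H$ acts on $A$. Then $D^H$ contains nonzero elements $y$ and $u$ such that $\nu_C(y)>0$, $\nu_C(u)=0$ and the residue $\bar u$ is not in $k$. The centralizer of $D^H$ in $D_C$ is $k$.
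\end{lemma}

\begin{proof}
The ramification index and the residue degree of $D$ over $D^H$ are at most $[D:D^H]$, so $y$ and $u$ exist. Suppose that $c\in D_C\setminus k$ centralizes $D^H$. After inverting $c$ and subtracting a scalar if necessary, either $\nu_C(c)>0$, or $\nu_C(c)=0$ and $\bar c\notin k$. Let $F$ be the closure of $k(c,u)$ in the first case, and of $k(c,y)$ in the second. It is a complete commutative subfield. Since $k(C)$ is the function field of a curve, $D_C$ has finite ramification index and residue degree over $F$. So $[D_C:F]<\infty$ and $D_C$ embeds in a matrix ring over $F$. Then $D$ is PI, a contradiction.
\end{proof}

\section{Hopf actions that induce a group action on $D$}\label{sec2}

In this section $A$ is any noetherian connected graded domain generated by $V$, and $m=\dim V$. The group $\cG(A)$ consists of the degree zero automorphisms of the $\ZZ$-algebra of $A$, modulo scalars; see \cite{Si} for the relation with twisting systems. The construction below is a variant of the graded twisting of Bichon-Neshveyev-Yamashita \cite{BNY}.

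\begin{definition}\label{defK}
Let $G\subset\cG(A)$ be a finite $\theta$-stable subgroup, and let $N$ be a positive multiple of $m$ times the order of $\theta|_G$. For $\gamma\in G$ choose a lift $\tilde\gamma\in\SL(V)$ of $\gamma_0$, with $\tilde1=1$. Write $\tilde\gamma\tilde\delta=c(\gamma,\delta)\widetilde{\gamma\delta}$, so that $c(\gamma,\delta)^m=1$. Let $e_\gamma$ be the primitive idempotents of the Hopf algebra $k^G$. Define $K(G,N)$ by adjoining to $k^G$ an element $a$ with
$$a^N=1,\qquad e_\gamma a=ae_{\theta(\gamma)},\qquad
\Delta(a)=\sum_{\gamma,\delta}c(\gamma,\delta)\,e_\gamma a\otimes e_\delta a.$$
The choice of $N$ gives $\Delta(a)^N=1$. So $K(G,N)$ is a semisimple Hopf algebra, an abelian extension of $k[\ZZ/N]$ by $k^G$. By the definition of $\cG(A)$, the formula
\begin{equation}\label{Ecoact}\tag{E2.1.1}
\rho(v)=\sum_\gamma\tilde\gamma(v)\otimes e_\gamma a\qquad(v\in V)
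\end{equation}
extends to a coaction on $A$. Put $H(G,N)=K(G,N)^*$.
\end{definition}

\begin{proposition}\label{proK}
\begin{enumerate}
\item The coaction \eqref{Ecoact} is inner faithful. So every Hopf subalgebra of $H(G,N)$ acts on $A$.
\item Suppose that $H$ acts on $A$ and $K_0$ is commutative. Then, compatibly with the coactions, $K$ is a quotient of some $K(G,N)$ with $K_0=k^G$. Moreover, $H$ is a group algebra if and only if $\theta|_G=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following remark: if $d\in D$ and $A_nd\subset A_n$, then $d$ is algebraic over $k$, so $d\in k$.

(1) The lifts of $\gamma_0,\dots,\gamma_{n-1}$ induce a linear automorphism $\phi^\gamma$ of $A_n$. For nonzero $b,b'\in A_n$ we have
$$\rho(bb'^{-1})=\sum_\gamma\phi^\gamma(b)\phi^\gamma(b')^{-1}\otimes e_\gamma.$$
So the coaction on $D$ is an action of $G$. If $\gamma$ acts trivially, then $\phi^\gamma$ is scalar on each $A_n$ by the remark. Thus $\gamma_i=1$ for $i\geq0$, and $\gamma=1$ by periodicity. Hence the Hopf subalgebra generated by the coefficients of $V$ contains all $e_\gamma$. By \eqref{Ecoact} it also contains $a$.

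(2) Write $K_0=k^G$, where $G\subset\Aut(D)$ is finite, so $\rho(d)=\sum\gamma(d)\otimes e_\gamma$ for $d\in D$. Fix $0\ne x\in V$. For $v\in V$,
$$e_\gamma\rho(v)=\gamma(vx^{-1})\,e_\gamma\rho(x).$$
So each nonzero coordinate $z\in V$ of $e_\gamma\rho(x)$ satisfies $\gamma(Vx^{-1})z=V$. By the remark, this determines $z$ up to a scalar. Therefore $e_\gamma\rho(v)=\tilde\gamma(v)\otimes a_\gamma$ for some $\tilde\gamma\in\SL(V)$ and $a_\gamma\in e_\gamma K$. Up to a scalar, $\tilde\gamma$ is characterized by $\gamma(vv'^{-1})=\tilde\gamma(v)\tilde\gamma(v')^{-1}$. So $\gamma\mapsto\tilde\gamma$ is a projective representation, and we may take $\tilde1=1$. With $a=\sum a_\gamma$, formula \eqref{Ecoact} holds, and $a$ is invertible because $\rho(x)$ is.

Let $0\neq v\in V$. Multiply $\rho(v)\rho(d)=\rho(vdv^{-1})\rho(v)$ by $e_\gamma$ on the left and by $e_\delta$ on the right. We find that $e_\gamma ae_\delta=0$ unless $\delta$ is the automorphism
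\begin{equation}\label{Etheta}\tag{E2.2.1}
\theta(\gamma):\ d\mapsto\tilde\gamma(v)^{-1}\gamma(vdv^{-1})\tilde\gamma(v).
\end{equation}
As $a$ is invertible, $\theta$ is a permutation of $G$ independent of $v$, and $e_\gamma a=ae_{\theta(\gamma)}$. By \eqref{Etheta}, $\theta$ is a group homomorphism. Now
$$\rho(v_0\cdots v_n)=\sum_\gamma\tilde\gamma(v_0)\,\widetilde{\theta\gamma}(v_1)\cdots\widetilde{\theta^n\gamma}(v_n)\otimes e_\gamma a^{n+1}.$$
Hence $\gamma\mapsto(\widetilde{\theta^i\gamma})_i$ is a homomorphism $G\to\cG(A)$ carrying $\theta$ to the shift. It is injective, since an element of its kernel fixes all fractions $bb'^{-1}$.

Coassociativity of $\rho$ gives the formula for $\Delta(a)$ in Definition \ref{defK}. So, if $n$ is the order of $\theta$, then $a^{mn}$ is grouplike and has finite order. This gives a Hopf algebra map $K(G,N)\to K$, which is onto by inner faithfulness. Finally, $K$ is commutative if and only if $a$ commutes with all $e_\gamma$.
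\end{proof}

\begin{remark}\label{remhdet}
Let $A$ be AS regular of dimension three. Let $h(\gamma)$ be the scalar by which $\tilde\gamma\otimes\cdots\otimes\widetilde{\theta^{l-1}\gamma}$ acts on $kw=\Tor_3^A(k,k)$. Then $\rho(w)=w\otimes\sum h(\gamma)e_\gamma a^l$. So the homological determinant is trivial exactly for those quotients of $K(G,N)$ in which $a^l=\sum h(\gamma)^{-1}e_\gamma$.
\end{remark}

\section{Hopf actions on $A$ when $D$ is not PI}\label{sec3}

In this section $A$ is AS regular of global dimension three, $D$ is not PI, and $H$ acts on $A$. We prove that $K_0$ is commutative.

\begin{lemma}\label{lemstable}
We have $\rho(g)=g\otimes\chi$ for a grouplike element $\chi$. The coaction preserves $\Lambda$, and $\rho(\pi)\in\pi(\Lambda\otimes K)^\times$.
\end{lemma}

\begin{proof}
Let $d\in D^H$. By Lemmas \ref{lemCWZ} and \ref{lemg}, $gd=d'g$ with $d'\in D^H$. Applying $h\in H$ gives $(h\cdot g)d=d'(h\cdot g)$. So $g^{-1}(h\cdot g)\in D$ centralizes $D^H$, and it is a scalar by Lemma \ref{lemcent}. Hence $K$ coacts on $B$ and on its graded quotient ring. If $b\in A$ is homogeneous and regular modulo $g$, then $\rho(b)\in\Lambda[x^{\pm1}]\otimes K$ is invertible modulo $g$, and so is invertible. The remaining assertions follow.
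\end{proof}

Thus $\rho$ extends continuously to $\prod_CD_C$. Let $\rho_C$ be its composite with the projection to $D_C\otimes K$, and let $1_{C'}$ be the identity of $D_{C'}$.

Suppose that $\rho_C(1_{C'})\neq0$. We claim that $\nu_C=\nu_{C'}$ on $D^H$. After taking a power, it suffices to consider $d\in D^H$ with $n=\nu_{C'}(d)\in\ZZ$. Then $d1_{C'}=\pi^nb1_{C'}$ for a unit $b$ of $\widehat\Lambda$. Hence $d\rho_C(1_{C'})=\pi^nb'\rho_C(1_{C'})$ for a unit $b'$ of $\Lambda_C\otimes K$. Comparing the least valuations of the coordinates on the two sides gives $\nu_C(d)=n$.

For a fixed component $C$, let $\Sigma$ be the set of $C'$ such that $\nu_{C'}=\nu_C$ on $D^H$. Let $D_\Sigma$, $\Lambda_\Sigma$ and $R_\Sigma$ be the corresponding direct factors of $\prod D_{C'}$, $\widehat\Lambda$ and $R$. By the claim, $K$ coacts on them and $\rho_C$ factors through $D_\Sigma$. The closure $D_0$ of $D^H$ in $D_\Sigma$ is a complete division ring consisting of invariants. Its residue field $F_0$ has finite index in $k(C')$ for all $C'\in\Sigma$. By continuity, $\rho(D_\Sigma)\subset D_\Sigma\otimes K_0$. Since $D$ embeds in $D_C$,
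\begin{equation}\label{Egen}\tag{E3.1.1}
\text{the coefficients of $\rho_C(D)$ generate $K_0$.}
\end{equation}
We take $y,u\in D^H$ as in Lemma \ref{lemcent}.

\begin{proposition}\label{prored}
If $E$ is reduced, then $K_0$ is commutative.
\end{proposition}

\begin{proof}
Let $N_{C'}$ be the image of $A_lx^{-l}$ in $k(C')$. It generates an invertible subsheaf $\mathcal N_{C'}$ of $k(C')$ on the normalization of $C'$. Choose $C$ with $\deg\mathcal N_C$ minimal. Bars denote reduction modulo $\pi$. We have $R_\Sigma=\prod_{C'\in\Sigma}k(C')$.

\emph{Step 1: the coaction on $R_\Sigma$.} Let $n=\nu_C(y)$. Conjugation by $y$ induces $\eta^n$ on $R_\Sigma$. So $\eta^n$ preserves $F_0$ and commutes with $H$. For $C'\in\Sigma$, consider the curve in $C\times C'$ with ring of rational functions $k(C)\otimes_{F_0}k(C')$. It is stable under the diagonal action of $\eta^n$, which generates a dense subgroup of $\Pic^0E$ by Lemma \ref{lemlocal}(1). Hence each of its components is stable under $\Pic^0E$. So it is an orbit closure, that is, the graph of an equivariant birational map. Therefore
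$$k(C)\otimes_{F_0}R_\Sigma=\prod_jk(C),$$
where $j$ runs over certain isomorphisms $k(C')\to k(C)$, with $C'\in\Sigma$, that commute with $\eta$. Since $\bar\rho_C$ is $F_0$-linear, there are orthogonal idempotents $\epsilon_j\in k(C)\otimes K$ with sum $1$ such that
$$\bar\rho_C(r)=\sum_jj(r)\epsilon_j\qquad(r\in R_\Sigma).$$
Each $\epsilon_j$ is fixed by $\eta^n\otimes1$, so it lies in $K$. We discard those $j$ with $\epsilon_j=0$. The argument applies to every component in $\Sigma$, so $\eta$ itself commutes with the action of $H$ on $R_\Sigma$.

\emph{Step 2: the coaction on $\pi$.} Write $\rho(x^l)=Yx^l$ with $Y\in(\Lambda\otimes K)^\times$. For $b\in A_l$ we have $\rho(bx^{-l})Y\in A_lx^{-l}\otimes K$. Reduce to $k(C)\otimes K$ and multiply by $\epsilon_j$ on the left. This shows that each coordinate $f\in k(C)$ of $\epsilon_j\bar Y$ satisfies $f\,j(N_{C'})\subset N_C$. By the choice of $C$, such $f$ form a space of dimension at most one. Hence $\bar Y=\sum f_j\otimes\epsilon_jc$ with $f_j\in k(C)^\times$ and $c\in K^\times$. Now $\rho(\pi)=\pi U$ with $U=\chi Y^{-1}$, and the image of $U$ in $k(C)\otimes K$ is
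$$\bar U=\sum_jf_j^{-1}\otimes\chi c^{-1}\epsilon_j.$$
Apply $\rho$ to the relation $\pi r=\eta(r)\pi$ in $\pi\Lambda_\Sigma/\pi^2\Lambda_\Sigma$. Since $\eta$ commutes with $H$, we see that $\bar U$ commutes with $\bar\rho_C(R_\Sigma)$, and hence with the $\epsilon_j$. So $\chi c^{-1}$ and the $\epsilon_j$ generate a commutative subalgebra $K'\subset K$.

\emph{Step 3: lifting.} On $\pi^i\Lambda_\Sigma/\pi^{i+1}\Lambda_\Sigma$, the map $s\mapsto us-su$ is multiplication by $\bar u-\eta^i(\bar u)$. This is zero for $i=0$ and a unit for $i\neq0$. By successive approximation, the centralizer $\tilde R$ of $u$ in $D_\Sigma$ lies in $\Lambda_\Sigma$ and maps isomorphically onto $R_\Sigma$. It is $H$-stable, because $u$ is invariant.

Let $u'\in\tilde R$ lift $\eta(\bar u)$. It is invariant by Step 1. In the same way, $\{s\in D_\Sigma: su=u's\}$ is $H$-stable and maps isomorphically onto $\pi\Lambda_\Sigma/\pi^2\Lambda_\Sigma$. So it equals $t\tilde R$ for a lift $t$ of $\pi$. By Steps 1 and 2, $\rho_C(\tilde R)$ and $\rho_C(t^{\pm1})$ lie in $D_C\otimes K'$. Every element of $D_\Sigma$ is a Laurent series in $t$ over $\tilde R$. So $K_0\subset K'$ by \eqref{Egen}.
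\end{proof}

For non-reduced $E$ we use the main idea of \cite{EW1}, in the following form.

\begin{lemma}\label{lemEW}
Let a semisimple Hopf algebra $K$ coact on a commutative algebra $T$, and let $f:T\to F$ be a homomorphism to a field. Then $(f\otimes1)\rho(T)\subset F\otimes K'$ for a commutative semisimple subalgebra $K'\subset K$.
\end{lemma}

\begin{proof}
The $F$-span of $(f\otimes1)\rho(T)$ is a commutative coideal subalgebra of $F\otimes K$. The variety of coideal subalgebras of $K$ is finite, and all of them are semisimple \cite[Section 3]{EW1}. So the span is $F\otimes K'$ for one of them.
\end{proof}

The next proof studies $K$-modules through the bimodules they define, as in \cite{Et}. Its first step is a standard argument of microlocal type.

\begin{proposition}\label{prononred}
If $E$ is not reduced, then $K_0$ is commutative.
\end{proposition}

\begin{proof}
Let $C$ have multiplicity $e\geq2$. Modulo the square of its radical, $\Lambda_C$ is a factor of the commutative ring $R$. So the graded ring $\gr D_C$ of the valuation is commutative, and conjugation by $y$ fixes $F_0$. By Lemma \ref{lemlocal}(1), no component of multiplicity one lies in $\Sigma$. If $\Sigma$ has two elements, both have multiplicity two. Hence the valuations filter $D_\Sigma$ by the powers of the radical of $\Lambda_\Sigma$, and $\gr D_\Sigma$ is commutative.

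\emph{Step 1: the $(D_C,D_\Sigma)$-bimodule $P=D_C\otimes_{D_0}D_\Sigma$ is semisimple.} A homogeneous basis of $\gr D_\Sigma$ over $\gr D_0$ is finite, and lifts to a basis of $D_\Sigma$ over $D_0$. So $P$ is complete for the tensor product filtration, and
$$\gr P=\gr D_C\otimes_{\gr D_0}\gr D_\Sigma.$$
In characteristic zero this ring is reduced, so it is a finite product of graded fields. Let $\bar\epsilon$ be the identity of one factor.

Filter $\mathcal U=D_C\otimes_kD_\Sigma^{op}$ in the same way. Choose $a\in\mathcal U$ of order at least $0$ that acts on $\gr P$ as $\bar\epsilon$. The iteration $a\mapsto3a^2-2a^3$ converges to an idempotent operator $\epsilon$ on $P$, which commutes with $a$ and induces $\bar\epsilon$. Let $b\in\mathcal U$ and $T=(1-\epsilon)b\epsilon$. The operators $\epsilon a-\epsilon$ and $a(1-\epsilon)$ have positive order, so $[T,a]$ equals $T$ up to terms of higher order. If $T\neq0$, all the iterated commutators
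$$[\cdots[T,a],\dots,a]=(1-\epsilon)[\cdots[b,a],\dots,a]\epsilon$$
therefore have the same order. But the order of the right hand side tends to infinity, because $\gr\mathcal U$ is commutative. So $T=0$.

Thus $\epsilon P$ is a sub-bimodule with $\gr(\epsilon P)=\bar\epsilon\gr P$. It is simple, since $\bar\epsilon\gr P$ is a graded field. Counting dimensions over $D_C$, we see that these sub-bimodules span $P$.

\emph{Step 2: $K_0$ is semisimple.} Let $W=K_0$, viewed as a right $K_0$-module. Make $M=D_C\otimes W$ into a $(D_C,D_\Sigma)$-bimodule by $m\cdot s=m\rho_C(s)$. Each $v\in W$ gives a bimodule map $P\to M$ sending $1\otimes1$ to $1\otimes v$. So $M$ is semisimple. A bimodule endomorphism of $M$ is a matrix over $D_C$ whose entries centralize $D^H$. By Lemma \ref{lemcent} the entries lie in $k$, and \eqref{Egen} gives
\begin{equation}\label{Eend}\tag{E3.4.1}
\operatorname{End}(M)=\operatorname{End}_{K_0}(W).
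\end{equation}
For a submodule $W'\subset W$, a bimodule projection onto $D_C\otimes W'$ therefore comes from a $K_0$-linear projection onto $W'$.

\emph{Step 3.} Apply Lemma \ref{lemEW} to the coaction of $K_0$ on $R_\Sigma$ and the maps $R_\Sigma\to k(C')$. It shows that the nilradical of $R_\Sigma$ is a subcomodule. So the coaction preserves the filtration of $D_\Sigma$, and $K_0$ coacts on $\gr D_\Sigma$.

Apply the lemma again, to the map from $\gr D_\Sigma$ to the fraction field of $\gr D_C$. It gives a basis of $W$ consisting of vectors $v$ such that $(1\otimes v)\cdot s=j_v(s)\otimes v$ in $\gr M$, where $j_v:\gr D_\Sigma\to\gr D_C$ is a homomorphism over $\gr D_0$. Each $j_v$ determines a factor $\bar\epsilon\gr P$ isomorphic to $\gr D_C$. Then $\epsilon P$ has dimension one over $D_C$. Its image under the map $P\to M$ given by $v$ contains an element with leading term $1\otimes v$. Hence $M$ is a direct sum of one-dimensional sub-bimodules. By \eqref{Eend}, $W$ is a direct sum of one-dimensional modules. So $K_0$ is commutative.
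\end{proof}

\section{Hopf actions on $A$ when $D$ is PI}\label{sec4}

Here we follow the method of \cite{LMZ} and use the Jordan form of $\mu$.

\begin{proposition}\label{proPI}
Let $H$ act on an AS regular algebra $A$ of global dimension three. Suppose that $D$ is PI and $A$ is not. Then either $K_0$ is commutative, or $A$ is exceptional and $H$ acts on a graded twist of $A$ that is PI.
\end{proposition}

\begin{proof}
Suppose that a positive power of $\mu$ is scalar on $V$. By Lemma \ref{lemg}, conjugation by some $g^n$ is then $\xi_c$, and $c^l=1$ because $g^n$ commutes with $g$. So $g^{nl}$ is central, and the graded quotient ring of $A$ is finite over the PI ring $D[g^{\pm nl}]$. This is impossible.

By Lemma \ref{lemCWZ}, there is thus a non-scalar power $\psi$ of $\mu$ that commutes with $H$. We may assume that its eigenvalues generate a torsion-free group. We order this group and call its elements weights. The generalized eigenspaces of $\psi$ form an $H$-stable grading of $A$.

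If $\psi$ has a single Jordan block on a weight space $U\subset V$, then $H$ acts on $U$ through the local algebra $k[\psi|_U]$. So all composition factors of $U$ are the same character. Since $K$ has no nonzero primitive elements, characters have no nontrivial self-extensions. Hence $K$ coacts on $U$ by a single grouplike element. If this holds for all weight spaces, then $K$ is a group algebra $k\Gamma$, and all monomials of $w$ have the same $\Gamma$-degree.

\emph{Case 1: $\psi$ has one Jordan block.} Then $\Gamma$ is cyclic.

\emph{Case 2: $\dim V=2$, with eigenvectors $x,y$ of distinct weights.} The relations $r_x$ and $r_y$ are homogeneous in each variable, of different bidegrees, and neither is a monomial. Since $A$ is a domain without quadratic relations, $r_y$ involves both $x^2y$ and $yx^2$, and $r_x$ involves both $xy^2$ and $y^2x$. So the $\Gamma$-degrees of $x^2$ and $y^2$ are central. The words of even length then form an abelian subgroup of $\Gamma$, whose group algebra contains $K_0$.

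\emph{Case 3: $\dim V=3$, with eigenvectors $x,y,z$ of strictly increasing weights.} The relations $r_z,r_y,r_x$ have strictly increasing weights, and none is a monomial. Only three weight spaces of $V\otimes V$ have dimension greater than one, and the lowest is spanned by $xy$ and $yx$. So $w$ involves $xyz$ and $yxz$. As $\mu'$ is diagonal, $w$ also involves their cyclic permutations. Hence $\Gamma$ is abelian.

\emph{Case 4: $V=U\oplus kz$ has two weight spaces, and $\dim U=2$.} The element $w$ is homogeneous in $z$, and it has $z$-degree one because the $r_v$ are linearly independent. So one relation $r$ lies in $U\otimes U$. Since $A$ is a domain, $r$ has rank two and the other relations read $zv=\tau(v)z$ for $v\in U$, where $\tau\in\GL(U)$ preserves $kr$. Thus $A=A'[z;\tau]$, where $A'=k\langle U\rangle/(r)$ is a graded twist of $k[U]$.

If $\psi|_U$ is a Jordan block, then $K$ is generated by two grouplike elements, which commute because $zv=\tau(v)z$. Suppose that $\psi|_U$ is scalar. Let $\sigma\in\PGL(U)$ be attached to $A'$ as in (N2); it commutes with $\tau$. By (N1) and (N2), $\mu|_U=\sigma^{-2}\tau^{-1}$ in $\PGL(U)$, so this element has finite order. For $0\neq x\in U$, conjugation by $zx^{-1}$ acts on the function field of $A'$ as $\tau\sigma^{-1}$. Since $D$ contains the resulting skew polynomial ring and is PI, $\tau\sigma^{-1}$ has finite order. Hence so do $\sigma$ and $\tau$ in $\PGL(U)$, and $A$ is exceptional of type (i). The automorphisms that fix $U$ and rescale $z$ commute with $H$. Twisting by a suitable one gives an $H$-module algebra in which $\tau$ has finite order, and this algebra is PI.

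\emph{Case 5: there is one weight, with Jordan blocks of sizes $2$ and $1$.} Suppose that $A$ is elliptic. The equation of $E$ is invariant under a transvection, so it involves only two variables. Then $E_{red}$ is a union of concurrent lines. So $E$ is simply connected and $\Pic E$ is torsion-free, contrary to (A3).

Thus $A$ is a graded twist of $k[V]$. By (N2), the twisting automorphism has Jordan blocks of sizes $2$ and $1$, and the ratio of their eigenvalues is a root of unity. This twist is $A(3)$ with $q$ a root of unity \cite[Section 1]{LMZ}. The unipotent part of the twisting automorphism commutes with $H$, because a nonzero power of it does. Twisting by its inverse gives a PI algebra.
\end{proof}

We need a source of non-semisimple actions. Let $h$ be a graded automorphism of finite order. Let $\partial\neq0$ be a graded map with $\partial(ab)=\partial(a)b+h(a)\partial(b)$. Suppose that $\partial^2(V)=0$ and $h\partial=\zeta\partial h$, where $\zeta$ has order $n>1$. Then $\partial^n$ is a skew derivation vanishing on $V$, so $\partial^n=0$. Hence $h$ and $\partial$ define an action of a generalized Taft algebra, whose inner faithful quotient is not semisimple. We call $(h,\partial)$ a \emph{Taft pair}. Below, $\partial$ kills the generators that are not mentioned.

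\begin{proposition}\label{proexc}
Every exceptional algebra admits an action of a non-semisimple Hopf algebra.
\end{proposition}

\begin{proof}
For $A(3)$ take $h=q^{-1}\operatorname{diag}(1,1,-1)$ and $\partial(t_3)=t_1$. In type (i) we may assume that either $\tau=\operatorname{diag}(b,c)$, or $q=-1$ and $\tau$ is a scalar multiple of the transposition of $x$ and $y$. In the first case take $h=\operatorname{diag}(-q,q,b/c)$ and $\partial(x)=y$. Substitution in the relations shows that these are Taft pairs with $\zeta=-1$.

In the second case $k_{-1}[x,y]$ has the Taft pair $h=\operatorname{diag}(1,-1)$, $\partial(x)=y$, and its conjugate $(h',\partial')$ by $\tau$. Both $h$ and $h'$ anticommute with both $\partial$ and $\partial'$. Moreover $\partial\partial'+\partial'\partial=(1-hh')/2$, since the two sides are $hh'$-derivations that agree on $x$ and $y$. So a non-semisimple Hopf algebra $H'$ of dimension at most $16$ acts on $k_{-1}[x,y]$. Conjugation by $\tau$ induces a Hopf algebra involution $\iota$ of $H'^*$. Setting $\rho(z)=z\otimes\iota$ gives a coaction of $H'^*\rtimes\langle\iota\rangle$ on $A$. It is inner faithful, and this Hopf algebra is not semisimple because it contains $H'^*$.
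\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $A$ is not exceptional, then $K_0$ is commutative by Propositions \ref{prored}, \ref{prononred} and \ref{proPI}. All three parts now follow from Propositions \ref{proK} and \ref{proexc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
By Proposition \ref{proK}(1), a finite $\theta$-stable $G$ with $\theta|_G\neq1$ gives a non-group action, whether or not $A$ is PI. We also use that the equation of the point scheme, which is the determinant of the matrix of relations, is preserved up to a scalar by each $\gamma_i$ (by each $\gamma_i\otimes\gamma_{i+1}$ in the cubic case).

(1) Let $s\in S_3$. A sequence $\gamma_i(t_a)=c_{i,a}t_{s(a)}$ lies in $\cG(A)$ if and only if, for each $i$, the ratios $r_a=c_{i+1,a}/c_{i,a}$ satisfy
\begin{equation}\label{Eratio}\tag{E4.2.1}
r_b/r_a=p_{s(a)s(b)}/p_{ab}\qquad(a\ne b).
\end{equation}
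In case (a), $A$ is exceptional. In case (b), take $s$ to be a $3$-cycle. Then \eqref{Eratio} has a non-constant solution in $n$-th roots of unity, for some $n$. The sequences with $s$ even and all $c_{0,a}^n=1$ form a finite $\theta$-stable group on which $\theta\neq1$.

Suppose that neither (a) nor (b) holds. If $\Pi$ is a root of unity, then \cite[Theorem 0.4]{LMZ} applies. Otherwise $D$ is not PI, since $t_1t_3^{-1}$ and $t_2t_3^{-1}$ commute up to $\Pi^{\pm1}$. So $K_0$ is commutative. The point scheme is $t_1t_2t_3=0$, so all $\gamma_i$ are monomial, and the relations force them to have the same permutation $s$. If $s$ is odd, then \eqref{Eratio} gives $\Pi^2=1$, which is false. If $s$ is even and $\gamma$ has a finite $\theta$-orbit, then the ratios \eqref{Eratio} are roots of unity. They equal $1$ since (b) fails. So $\theta(\gamma)=\gamma$.

(2) If $p$ is not a root of unity, use \cite[Theorem 0.4]{LMZ}. If $p\neq1$ is a root of unity, non-group actions are given in \cite[Example 2.10]{LMZ}. If $p=1$, then $D$ contains the Weyl algebra and the point scheme is $t_1^3=0$. So all $\gamma_i$ preserve $kt_1$, and the relations $t_1v=vt_1$ give $\gamma_{i+1}=\gamma_i$.

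(3,5) Combine \cite[Theorem 0.4]{LMZ} and Proposition \ref{proexc}.

(4) Conjugation by $t_3t_1^{-1}$ sends $t_2t_1^{-1}$ to $t_2t_1^{-1}-1$, so $D$ is not PI. The point scheme is $t_1^2t_3=0$, so all $\gamma_i$ are triangular in the basis $t_1,t_3,t_2$. So is the map $\phi$ defined by $t_1v=\phi(v)t_1$, and this relation gives $\gamma_{i+1}=\phi^{-1}\gamma_i\phi$. Thus $\gamma^{-1}\theta(\gamma)$ is unipotent, and it is trivial if it lies in a finite group.

(6,7) For $A(7)$, and for $A(6)$ with $\alpha=0$, assigning two distinct transpositions to $x$ and $y$ gives a grading by $S_3$. Now consider $A(6)$ with $\alpha\neq0$. By \cite[Theorem 0.4]{LMZ} we may assume that $\beta$ is a root of unity.

If $\beta\neq-1$, then $\gamma_i(x)=(-\beta)^{-i}y$, $\gamma_i(y)=x$ defines an element of $\cG(A)$ that is not fixed by $\theta$. Its shifts generate a finite dihedral group.

Let $\beta=-1$ and $\alpha=q+q^{-1}$. The point scheme is $(xy-qyx)(xy-q^{-1}yx)=0$. If $q=1$ or $q$ is not a root of unity, then $A$ is not PI and Theorem \ref{thmA} applies. For $q=1$, the map $\gamma_i\otimes\gamma_{i+1}$ preserves the line through $xy-yx$, so $\gamma_{i+1}=\gamma_i$. If $q$ is not a root of unity, the two singular points of the point scheme show that the $\gamma_i$ are all diagonal or all antidiagonal. Composing with the automorphism $x\leftrightarrow y$, we may assume they are diagonal. The three terms of the first relation then force $\gamma_{i+1}=\gamma_i$.

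If $q=-1$, then $A$ is the twist of the algebra with $q=1$ by $\phi=\operatorname{diag}(1,-1)$. So $\cG(A)\cong\PGL_2$, with $\theta$ acting as conjugation by $\phi$, and we take for $G$ a copy of $S_3$ containing $\phi$. For any other root of unity $q$ we have $q^4\neq1$, and $h=\operatorname{diag}(q^3,q^{-1})$, $\partial(x)=y$ is a Taft pair. Indeed, $\partial$ sends the first relation to $-q$ times the second, and kills the second.
\end{proof}

\begin{remark}
The hypothesis that the grading is preserved cannot be dropped. Let $c\neq0$ be central of degree $m>0$, and let $\zeta$ have order $n>1$ prime to $m$. Then $\partial(a)=c(a-\xi_\zeta(a))$ is a $\xi_\zeta$-derivation with $\xi_\zeta\partial=\zeta^m\partial\xi_\zeta$ and $\partial^n=0$. This gives non-graded Taft algebra actions on $A(2)$ and on the Sklyanin algebras.
\end{remark}

\section{Semisimple Hopf actions on PI algebras}\label{sec5}

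The proof of Theorem \ref{thmB} combines rigidity and Galois descent with the bimodules of \cite{Et}. It uses a theorem of Chernousov-Gille-Reichstein \cite[Theorem 1.1(a)]{CGR}: every linear algebraic group $\mathbf G$ over $k$ has a finite subgroup $\Gamma$ such that $H^1(F,\Gamma)\to H^1(F,\mathbf G)$ is onto for all fields $F\supset k$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $F$ be the field of central invariants of $Q$. Then $[Q:F]<\infty$ by \cite[Section 3]{Et}. So $Q\otimes_F\bar F$ is a semisimple algebra. As an $H$-module it is isomorphic to $T\otimes\bar F$ for a finite dimensional $H$-module $T$.

\emph{Step 1: the multiplication is defined over $k$.} Let $\mathcal M$ be the $k$-scheme of $H$-linear associative multiplications on $T$. Its tangent space at the point $Q\otimes_F\bar F$ consists of the $H$-linear Hochschild $2$-cocycles. Left multiplication satisfies $L_{h\cdot b}=\sum h_1L_bS(h_2)$. Since $S^2=1$, the form $\operatorname{tr}(L_{ab})$ is $H$-invariant. Its inverse $\sum x_i\otimes y_i$ is therefore an $H$-invariant separability element. An $H$-linear cocycle $f$ is, up to sign, the coboundary of the $H$-linear map $b\mapsto\sum x_if(y_i,b)$. So the orbit of our point under the automorphism group of the $H$-module $T$ is open in $\mathcal M_{\bar F}$, and it contains a $k$-point. We may thus assume that $T$ is a semisimple $H$-module algebra with $T\otimes\bar F\cong Q\otimes_F\bar F$.

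\emph{Step 2: descent.} Now $Q$ is a form of $T$, classified by an element of $H^1(F,\mathbf G)$, where $\mathbf G$ is the group of $H$-linear algebra automorphisms of $T$. By the theorem quoted above, there are a finite subgroup $\Gamma\subset\mathbf G$ and a Galois field extension $F'/F$ with group $\Gamma$ such that
$$Q\cong(T\otimes F')^\Gamma.$$
In particular $T^\Gamma$ is a finite dimensional $k$-subalgebra of the division ring $Q$. So $T^\Gamma=k$.

\emph{Step 3.} Let $\mathcal D$ be the category of $T$-bimodules in $\Rep\Gamma$. Since $T$ is semisimple and $T^\Gamma=k$, this is a fusion category Morita equivalent to $\Rep\Gamma$. So it is group-theoretical. For a right $K$-module $W$, make $T\otimes W$ into an object of $\mathcal D$, with $\Gamma$ acting on the first factor and with the right action given by $\rho$. This defines a tensor functor.

A morphism $T\otimes W\to T\otimes W'$ sends $1\otimes W$ into $(T\otimes W')^\Gamma=1\otimes W'$. So it comes from a linear map $W\to W'$. This map commutes with the coefficients of $T$, which are those of $Q$ and generate $K$. Hence the functor is fully faithful. A fusion subcategory of a group-theoretical category is group-theoretical \cite[Proposition 8.44]{ENO}, and $\Rep H$ is Morita equivalent to $\Rep K$. This proves (1).

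The image of the map $T\otimes T\to T\otimes K$, $a\otimes b\mapsto a\rho(b)$, is a subobject in $\mathcal D$, hence a direct summand. By full faithfulness it is $T\otimes W$ for a right ideal $W$ of $K$. As $1\in W$, the map is onto. By descent $Q\otimes_FQ\to Q\otimes K$ is onto, which implies (2) \cite[Theorem 8.3.1]{Mo}. Part (3) holds for all Hopf-Galois actions on division algebras of degree $d$ \cite[Section 4]{CE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By Propositions \ref{prored}, \ref{prononred} and \ref{proPI}, either $H$ acts inner faithfully on a PI domain, or $K_0$ is commutative. In the first case use Theorem \ref{thmB}. In the second, $\Rep K$ is a fusion subcategory of $\Rep K(G,N)$, and abelian extensions are group-theoretical \cite{Na}.
\end{proof}

For Theorem \ref{thmC} we recall the geometry of a Sklyanin algebra whose translation $\sigma$ has finite order $n\notin\{1,3\}$ \cite{ATV2, Ar, ST}. The algebra $A$ is finite over its center, which is a finitely generated normal domain containing $g$. The rings $A[c^{-1}]_0$, for homogeneous central $c$, glue to a sheaf of orders $\mathcal A$ whose center has spectrum $\PP^2$. The locus $g=0$ is a smooth cubic $E'$, and $\mathcal A$ is Azumaya away from $E'$. Its stalk at the generic point of $E'$ is $\Lambda$. The residue field of $\Lambda$ is $k(E)$, on which the uniformizer $\pi$ acts as $\sigma^{-3}$. So the residue of the Brauer class of $D$ along $E'$ has order $s=n/\gcd(n,3)$.

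We also use that the radical of an artinian $H$-module algebra is $H$-stable when $H$ is semisimple \cite{Sk}.

\begin{lemma}\label{lemSk}
Suppose that $n<\infty$, $n\notin\{1,3,9\}$ and $H$ is semisimple. Then $kg$ is $H$-stable.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{Et}, $A$ is finite over the ring $Z_0$ of central invariants. Let $Z=k(\PP^2)$ be the center of $D$, and let $F=Z\cap D^H$. Let $\tilde Z$ be the Galois closure of $Z/F$, with group $\Gamma$. Normalizing $\Proj Z_0$ in $\tilde Z$, $Z$ and $F$ gives finite maps $\tilde X\to\PP^2\to Y=\tilde X/\Gamma$.

Let $T=Z\otimes_FD$, with $H$ acting on $D$. It has no nonzero proper $H$-stable ideal. Indeed, take a shortest nonzero element $\sum z_i\otimes d_i$ of such an ideal, with $d_1=1$. Then all $d_i$ are central and invariant, so the element is a unit. Hence $z\otimes d\mapsto z\rho(d)$ embeds $T$ in $D\otimes K$.

Let $\mathfrak p\neq E'$ be a prime divisor of $\PP^2$, and put $T_{\mathfrak p}=T\cap(\mathcal A_{\mathfrak p}\otimes K)$. This is an $H$-stable order in $T$ over the local ring of $\mathfrak p$. Its fibre $\bar T$ embeds in $\bar{\mathcal A}\otimes K$, where $\bar{\mathcal A}$ is the central simple fibre of $\mathcal A_{\mathfrak p}$. Choose a homogeneous $c\in Z_0$ of positive degree that does not vanish on $\mathfrak p$. Then $T_{\mathfrak p}$ contains $\rho(A[c^{-1}]_0)$, so the counit of $K$ maps $\bar T$ onto $\bar{\mathcal A}$. It therefore kills the radical of $\bar T$. A subcomodule of $\bar{\mathcal A}\otimes K$ killed by the counit is zero. So $\bar T$ is semisimple and the order $T_{\mathfrak p}$ is separable. This has two consequences.
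\begin{enumerate}
\item[(a)] The center $Z\otimes_FZ$ of $T$, and hence $\tilde Z$, is unramified over $\mathfrak p$.
\item[(b)] The simple factors of $\tilde Z\otimes_FD$, which are the $\Gamma$-conjugates of $\tilde D=\tilde Z\otimes_ZD$, are unramified at all divisors over $\mathfrak p$.
\end{enumerate}

The complement of a smooth plane cubic has fundamental group $\ZZ/3$ \cite{Za}. By (a) and purity, $\tilde X\to\PP^2$ has degree $1$ or $3$ and is totally ramified along $E'$. Let $\tilde E$ be the prime divisor over $E'$. The residue of $\tilde D$ along $\tilde E$ is that of $D$ multiplied by $1$ or $3$. It is nonzero, since $s\nmid3$. By (b), $\Gamma$ preserves $\tilde E$. So $E'$ is the only prime divisor of $\PP^2$ over its image in $Y$.

Let $\mathfrak o\subset F$ be the local ring of this image, and now take $c\in Z_0$ homogeneous of degree $d\geq3$ and not vanishing on $E'$. Then $\Lambda=\mathfrak o\,A[c^{-1}]_0$ is $H$-stable. Its radical $\pi\Lambda$ is $H$-stable too, as one sees modulo the maximal ideal of $\mathfrak o$. Hence $gA_{d-3}=A_d\cap\pi\Lambda c$ is $H$-stable. For $h\in H$ and $b\in A_{d-3}\setminus gA$,
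$$(h\cdot g)b=\sum h_1\cdot\big(g\,(S(h_2)\cdot b)\big)\in gA.$$
Since $B$ is a domain, $h\cdot g\in kg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
In all cases $H$ is semisimple. This follows from \cite[Corollary 0.3]{LMZ} if the homological determinant is trivial, and from Propositions \ref{prored} and \ref{proK} if $n=\infty$. By Lemma \ref{lemstable} or Lemma \ref{lemSk}, $H$ acts on the domain $B$, and it does so inner faithfully because $B_1=V$. The induced action on $k(E)$ factors through a group $G$ \cite[Theorem 1.3]{EW1}.

Apply Proposition \ref{proK}(2) to $B$. Each $\gamma\in G$ sends the linear system $Vx^{-1}$ to a multiple of itself, so it fixes the class of $L$. By \eqref{Etheta}, $\theta$ is conjugation by $\sigma$. Hence $G$ also fixes $\lambda\in\Pic^0E$, which is $\pm3$ times the point defining $\sigma$. An automorphism of $E$ that is not a translation fixes only points of order at most $3$ in $\Pic^0E$. If $n\neq2$, then $\lambda$ has order greater than $3$, so $G$ consists of translations. If $n=2$, then $\lambda$ is the point defining $\sigma$. In both cases $G$ commutes with $\sigma$. So $\theta|_G=1$, and $H$ is a group algebra.
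\end{proof}

\begin{thebibliography}{CKWZ}

\bibitem[Ar]{Ar} M. Artin, \emph{Geometry of quantum planes}, Contemp. Math. \textbf{124} (1992), 1--15.

\bibitem[AS]{AS} M. Artin and W. Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. \textbf{66} (1987), 171--216.

\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem[ATV2]{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[AV]{AV} M. Artin and M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990).

\bibitem[BCF]{BCF} J. Bergen, M. Cohen and D. Fischman, \emph{Irreducible actions and faithful actions of Hopf algebras}, Israel J. Math. \textbf{72} (1990).

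\bibitem[BNY]{BNY} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, arXiv:1506.09194.

\bibitem[BR]{BR} L. Buzaglo and D. Rogalski, \emph{Dual reflection groups for three-dimensional Artin-Schelter regular algebras}, arXiv:2609.31907.

\bibitem[CKWZ]{CKWZ} K. Chan, E. Kirkman, C. Walton and J.J. Zhang, \emph{Quantum binary polyhedral groups and their actions on quantum planes}, arXiv:1303.7203.

\bibitem[CWZ]{CWZ} K. Chan, C. Walton and J.J. Zhang, \emph{Hopf actions and Nakayama automorphisms}, J. Algebra \textbf{409} (2014).

\bibitem[CKZ]{CKZ} J. Chen, E. Kirkman and J.J. Zhang, \emph{Rigidity of down-up algebras with respect to finite group coactions}, arXiv:1606.08428.

\bibitem[CGR]{CGR} V. Chernousov, P. Gille and Z. Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra \textbf{296} (2006).

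\bibitem[CE]{CE} J. Cuadra and P. Etingof, \emph{Finite dimensional Hopf actions on central division algebras}, arXiv:1508.01251.

\bibitem[CEW]{CEW} J. Cuadra, P. Etingof and C. Walton, \emph{Semisimple Hopf actions on Weyl algebras}, Adv. Math. \textbf{282} (2015).

\bibitem[Et]{Et} P. Etingof, \emph{Galois bimodules and integrality of PI comodule algebras over invariants}, arXiv:1306.3821.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005).

\bibitem[EW1]{EW1} P. Etingof and C. Walton, \emph{Semisimple Hopf actions on commutative domains}, Adv. Math. \textbf{251} (2014); arXiv:1301.4161.

\bibitem[EW2]{EW2} P. Etingof and C. Walton, \emph{Finite dimensional Hopf actions on algebraic quantizations}, Algebra Number Theory \textbf{10} (2016); arXiv:1605.00560.

\bibitem[LZ]{LZ} H. Li and R. Zhu, \emph{Pertinency, prime smash products, and Auslander isomorphisms for graded algebras}, arXiv:2612.03241.

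\bibitem[LMZ]{LMZ} J.-F. L\"u, X.-F. Mao and J.J. Zhang, \emph{Nakayama automorphism and applications}, arXiv:1408.5761.

\bibitem[MR]{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. Math. \textbf{82}, 1993.

\bibitem[Na]{Na} S. Natale, \emph{On group theoretical Hopf algebras and exact factorizations of finite groups}, J. Algebra \textbf{270} (2003).

\bibitem[Ni]{Ni} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}, Selecta Math. \textbf{14} (2008).

\bibitem[RRZ1]{RRZ1} M. Reyes, D. Rogalski and J.J. Zhang, \emph{Skew Calabi-Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014).

\bibitem[RRZ2]{RRZ2} M. Reyes, D. Rogalski and J.J. Zhang, \emph{Skew Calabi-Yau triangulated categories and Frobenius Ext-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017).

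\bibitem[Si]{Si} S.J. Sierra, \emph{$G$-algebras, twistings, and equivalences of graded categories}, arXiv:math/0608791.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Structure of $H$-semiprime Artinian algebras}, Algebr. Represent. Theory \textbf{14} (2011).

\bibitem[SV]{SV} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-semiprime algebras}, J. Algebra \textbf{305} (2006).

\bibitem[ST]{ST} S.P. Smith and J. Tate, \emph{The center of the 3-dimensional and 4-dimensional Sklyanin algebras}, $K$-Theory \textbf{8} (1994), 19--63.

\bibitem[Ye]{Ye} A. Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992).

\bibitem[Za]{Za} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929).

\end{thebibliography}

\end{document}
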